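\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\L{\mathcal{L}}
\def\Cov{\mathrm{Cov}}
\def\Var{\mathrm{Var}}
\newcommand{\bpf}{\noindent{\sc Proof} : }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{Explosion of the $\Lambda$--Fleming--Viot process\\ with unbounded selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a fitness function may grow before a Fleming--Viot population with Brownian mutation is driven to infinity in finite time. Without resampling, the critical growth is $|x|^2$. We show that with resampling it is $|x|^4$. More precisely, for a fitness $F(|x|)$ on $\R^d$, with $F$ convex and increasing, the process explodes if and only if $\int^\infty (F'\log F')^{-1/3}dr<\infty$. This holds for the classical Fleming--Viot process, however small the resampling rate, and for every $\Lambda$--Fleming--Viot process whose coalescent comes down from infinity at a polynomial speed. When there is no explosion and $F'$ grows at least like a power, we find the order of the time needed to reach a large distance. We also show that resampling no stronger than that of the Bolthausen--Sznitman coalescent allows no superquadratic fitness.
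\end{abstract}

\section{Introduction}
This paper deals with a population whose types lie in $\R^d$, and which is subject to Brownian mutation, to resampling, and to selection by an unbounded fitness function $f$. We begin with the deterministic model, and then add the resampling.

In the absence of resampling, the density of types solves the replicator--mutator equation
\begin{equation}\label{RM}
\partial_tu=\tfrac12\Delta u+\Big(f-\int fu\,dx\Big)u .
\end{equation}
Its solution is a Feynman--Kac formula, normalized by $\E\exp\int_0^tf(W_u)du$, where $W$ is a Brownian motion. For $f(x)=|x|^k$, this expectation is finite for all $t$ if $k<2$, becomes infinite in finite time if $k=2$, and is infinite for all $t>0$ if $k>2$. The linear and quadratic cases are studied in detail by Alfaro and Carles \cite{AC14,AC17}. The blow--up is caused by types of extremely small frequency. Tsimring, Levine and Kessler \cite{TLK} observed that for this reason an equation like \eqref{RM} can be a poor description even of a very large population.

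The classical way to account for random reproduction is the process of Fleming and Viot \cite{FV}. Its extension to large families, see \cite{DK,BLG}, is indexed by a finite measure $\Lambda$ on $[0,1]$ and is dual to the $\Lambda$--coalescent of Pitman \cite{Pitman} and Sagitov \cite{Sagitov}. For a probability measure $\mu$ on $\R^d$, write $\mu(\varphi)=\int\varphi\,d\mu$ and $\Cov_\mu(\varphi,\psi)=\mu(\varphi\psi)-\mu(\varphi)\mu(\psi)$. For
$$G(\mu)=\Gamma(\mu(\varphi_1),\dots,\mu(\varphi_n)),\qquad \Gamma\in C^2(\R^n),\quad \varphi_i\in C^2_b(\R^d),$$
let
$$R_pG(\mu)=p^{-2}\int\big[G((1-p)\mu+p\delta_x)-G(\mu)\big]\mu(dx),\qquad 0<p\le1,$$
and let $R_0G=\frac12\sum_{i,j}\partial_{ij}\Gamma\,\Cov_\mu(\varphi_i,\varphi_j)$ be the limit as $p\to0$. The generator of the model is
\begin{equation}\label{gen}
\L G(\mu)=\sum_{i}\partial_i\Gamma\,\Big[\tfrac12\mu(\Delta\varphi_i)+\Cov_\mu(f,\varphi_i)\Big]+\int_{[0,1]}R_pG(\mu)\,\Lambda(dp).
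\end{equation}
By a \emph{solution with fitness $f$} we mean a process $(X_t)_{t\ge0}$ of probability measures, c\`adl\`ag for the weak topology, such that $\int_0^tX_u(|f|)du<\infty$ a.s. for all $t$, and such that $G(X_t)-\int_0^t\L G(X_u)du$ is a local martingale for all $G$ as above. The classical Fleming--Viot process corresponds to $\Lambda=\delta_0$.

The theory is standard when $f$ is bounded, see Ethier and Kurtz \cite{EK93}. Unbounded selection was treated for parent--independent mutation by Overbeck, R\"ockner and Schmuland \cite{ORS} and by Ethier and Shiga \cite{ES}, under integrability conditions on the fitness. With Brownian mutation the population climbs the fitness landscape, and the question is whether it reaches infinity in finite time. We know of no earlier criterion for this, nor of any existence result for a fitness which tends to $+\infty$ faster than $|x|^2$.

Let $f$ be locally Lipschitz, and let $s(r)$ be the maximum of $e$ and of the Lipschitz constant of $f$ on the ball of radius $r$. We put
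\begin{equation}\label{I}
v(r)=\big(s(r)\log s(r)\big)^{1/3},\qquad I(R)=\int_0^R\frac{dr}{v(r)} .
\end{equation}
Under condition \eqref{H} below, we shall prove that there is no explosion if $I(\infty)=\infty$, and that the converse holds when $f$ is radial and convex. Thus the fitness $|x|^k$ causes explosion iff $k>4$, and the fitness $|x|^4\log^\kappa(e+|x|)$ iff $\kappa>2$.

The form of $v$ comes from the physics literature. On a linear landscape of slope $s$, a population of size $N$ is predicted to move at a speed of order $(s\log N)^{1/3}$, see \cite{TLK}, Cohen, Kessler and Levine \cite{CKL} and Hallatschek \cite{Hal}. Roberts and Schweinsberg \cite{RS} give a rigorous analysis of a related branching model without interaction. The prediction rests on the idea that the noise acts as a cutoff on small frequencies, as in the work of Brunet and Derrida \cite{BD} and of Mueller, Mytnik and Quastel \cite{MMQ} on KPP fronts. Our population is infinite, and a power of the slope plays the role of $N$. The main difficulty is that the mean fitness may lag far behind the fitness of the leading types, which then grow very fast. We avoid estimating this lag by comparing the leading types with their neighbours only (Lemma \ref{moment}).

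Here is the plan. In section 2 we control the support when $f$ is bounded, and we construct the process with unbounded fitness up to its lifetime. Section 3 contains matching upper and lower bounds on its speed. In section 4 we deduce the integral test, and we show that it fails for weak resampling. In particular, for the Beta--coalescents and $f(x)=|x|^k$ with $2<k\le4$, a solution exists iff the coalescent comes down from infinity. Section 5 gives two complements in the case $\Lambda=\delta_0$.

We denote by $B(z,r)$ the closed ball of centre $z$ and radius $r$, and we let $B_r=B(0,r)$, $\Lambda_0=\Lambda([0,1])$ and
$$\sigma_r=\inf\{t\ge0 : X_t(B_r^c)>0\},\qquad \gamma(x)=\int_{[0,1]}\frac{\Lambda(dp)}{x+p},\quad x>0.$$
Filtrations satisfy the usual conditions. The letter $C$ denotes a constant which may change from line to line, and which depends only on $d$ and $\Lambda$ unless otherwise stated. Except in subsections 2.1 and 4.2, we assume that for some $c>0$ and $0<\beta\le1$,
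\begin{equation}\label{H}
\gamma(x)\ge c\,x^{-\beta},\qquad 0<x\le1 .
\end{equation}
A $\Lambda$--coalescent with $n$ blocks loses blocks at a rate of order $n\gamma(1/n)$, so \eqref{H} is a polynomial form of Schweinsberg's condition \cite{Sch} for coming down from infinity. It holds if $\Lambda(\{0\})>0$, and if $\Lambda$ is the Beta$(2-\alpha,\alpha)$ law with $1<\alpha<2$.

\section{Bounded fitness, propagation of the support}
\subsection{Facts which hold for every $\Lambda$}
Applying \eqref{gen} to $\mu(\varphi)$ and to $\mu(\varphi)^2$, we see that for any solution and any $\varphi\in C^2_b$,
\begin{equation}\label{lin}
X_t(\varphi)=X_0(\varphi)+\int_0^t\Big[\tfrac12X_u(\Delta\varphi)+\Cov_{X_u}(f,\varphi)\Big]du+M_t(\varphi),
\end{equation}
where $M(\varphi)$ is a square integrable martingale with $\langle M(\varphi)\rangle_t=\Lambda_0\int_0^t\Var_{X_u}(\varphi)du$.

The next statement is classical for $\Lambda=\delta_0$. We recall the argument, which is the same for all $\Lambda$.
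\begin{proposition}\label{wp}
Let $f$ be bounded and continuous. For each initial law there is a solution, it is unique in law, and it is a strong Markov process.
\end{proposition}
\bpf
Adding a constant to $f$ does not change $\L$, so we may assume that $0\le f\le M$ with $M>0$. Let $\varphi(x_1,\dots,x_n)$ be a product of functions in $C^2_b$. For $A\subset\{1,\dots,n\}$, let $C_A\varphi$ be obtained by identifying the variables indexed by $A$. As in the lookdown model of Bah and Pardoux \cite{BP}, we represent selection by deaths, after which the individuals with higher indices move down:
$$S_i\varphi(x_1,\dots,x_{n+1})=\frac{f(x_i)}M\varphi(x_1,\dots,x_n)+\Big(1-\frac{f(x_i)}M\Big)\varphi(x_1,\dots,x_{i-1},x_{i+1},\dots,x_{n+1}).$$
Let $\lambda_{n,j}=\int p^{j-2}(1-p)^{n-j}\Lambda(dp)$ and $c_n=nM+\sum_{|A|\ge2}\lambda_{n,|A|}$. For $G(\mu)=\mu^{\otimes n}(\varphi)$,
\begin{equation}\label{dual}
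\L G(\mu)=\mu^{\otimes n}(\tfrac12\Delta\varphi-c_n\varphi)+\sum_{|A|\ge2}\lambda_{n,|A|}\,\mu^{\otimes(n-|A|+1)}(C_A\varphi)+M\sum_{i=1}^n\mu^{\otimes(n+1)}(S_i\varphi).
\end{equation}

Consider two solutions with the same initial law, and let $d_n(t)\le1$ be the total variation distance between their moment measures $\E X_t^{\otimes n}$. The operators $C_A$, $S_i$ and the heat semigroup are Markov kernels. Hence Duhamel's formula gives
$$d_n(t)\le\int_0^te^{-c_nu}\Big[\sum_{|A|\ge2}\lambda_{n,|A|}\,d_{n-|A|+1}(t-u)+nM\,d_{n+1}(t-u)\Big]du .$$
By iteration, $d_n(t)$ is at most the probability that the Markov chain with these rates jumps infinitely often before time $t$. This probability is zero, since the only upward jumps are $n\to n+1$, at rate $nM$. Uniqueness in law and the strong Markov property follow from Theorem 4.4.2 in \cite{EK86}.

For existence, take $N$ Brownian particles. Each set of $j\ge2$ particles adopts the position of a uniformly chosen member at rate $\lambda_{N,j}$, and a particle at $x$ jumps onto a uniformly chosen particle at rate $M-f(x)$. On the average of $\varphi$ over $n$--tuples of distinct particles, the generator agrees with \eqref{dual} up to $O(1/N)$. If $\psi\ge1$ tends to infinity and has bounded derivatives of orders one and two, then the empirical mean of $\psi$, multiplied by $e^{-Kt}$, is a supermartingale for some $K$ independent of $N$. This gives compact containment, and tightness follows from Theorems 3.9.1 and 3.9.4 in \cite{EK86}. Limit points satisfy the martingale property when $\Gamma$ is a polynomial, hence by approximation when $\Gamma\in C^2$.
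\epf

We shall use resampling through the two following computations.
\begin{lemma}\label{ratio}
Let $0\le p\le1$.
\begin{enumerate}
\item Suppose that $0\le w\le\varphi\le1$, that $\varphi=1$ on $\{w>0\}$, and that $\eps>0$. Then $G(\mu)=\mu(w)/(\mu(\varphi)+\eps)$ satisfies $R_pG\le0$.
\item Suppose that $\varphi\ge1$, and let $V=\mu(\varphi)$. Then $G(\mu)=1/V$ satisfies
$$R_pG(\mu)=\frac1{V^2}\int\frac{(\varphi(x)-V)^2}{(1-p)V+p\varphi(x)}\,\mu(dx).$$
\end{enumerate}
\end{lemma}
\bpf
By continuity we may take $p>0$. For the first claim, let $\psi=\varphi+\eps$ and $j(y)=p/((1-p)\mu(\psi)+py)$. Then
$$G((1-p)\mu+p\delta_x)-G(\mu)=\big(w(x)-G(\mu)\psi(x)\big)\,j(\psi(x)).$$
We have $w\,j(\psi)=w\,j(1+\eps)$. Since $j$ decreases, $\psi\,j(\psi)\ge\psi\,j(1+\eps)$. So the integral with respect to $\mu$ is at most $j(1+\eps)[\mu(w)-G(\mu)\mu(\psi)]=0$. For the second claim, integrate the identity
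$$\frac1{V+py}-\frac1V=-\frac{py}{V^2}+\frac{p^2y^2}{V^2(V+py)},\qquad y=\varphi(x)-V.$$
\epf

\begin{lemma}\label{zero}
Let $f$ be bounded, let $S$ be a stopping time, and let $0\le\chi\in C^2_b$. If $X_0(\chi)=0$ and $X_t(|\Delta\chi|)=0$ for $t<S$, then a.s. $X_{t\wedge S}(\chi)=0$ for all $t$. In particular, if $r>0$ and $X_0(B_r)=1$, then $X_{\sigma_r}(B_r)=1$ a.s. on $\{\sigma_r<\infty\}$.
\end{lemma}
\bpf
By \eqref{lin}, $\E X_{t\wedge S}(\chi)\le2\|f\|_\infty\int_0^t\E X_{u\wedge S}(\chi)du$, and we use Gronwall's lemma and right continuity. For the last claim, take $\chi$ with $\{\chi=0\}=B_r$.
\epf

\subsection{The support moves at a finite speed}
In this subsection $f$ is bounded and $s$--Lipschitz on $\R^d$, with $\sup f-\inf f\le M$, and $X_0$ is deterministic. For $f=0$, compactness of the support is due to Dawson and Hochberg \cite{DH} when $\Lambda=\delta_0$, and to Liu and Zhou \cite{LZ} under a condition of the same kind as \eqref{H}. We need a quantitative version, in which it is essential that $M$ does not appear in the exponential.

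\begin{proposition}\label{step}
If $X_0(B_a)=1$, $0<D\le1$ and $0<\tau\le D^2$, then
$$\P(\sigma_{a+4D}<\tau)\le C\Big(\frac{a+4}D\Big)^d\big(M+D^{-2}\big)^{1+1/\beta}\exp\Big(-\frac{D^2}{4\tau}+5sD\tau\Big).$$
\end{proposition}

The proof rests on two lemmas. The first one says that little mass enters an empty ball.
\begin{lemma}\label{moment}
If $X_0(B(z,2D))=0$ and $0<\tau\le D^2$, then for $t\le\tau$,
$$\E X_t(B(z,D/10))\le C\exp\Big(-\frac{D^2}{4\tau}+5sD\tau\Big).$$
\end{lemma}
\bpf
Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $B(z,D)$ and to $0$ outside $B(z,2D)$, with $|\nabla\chi|^2+|\Delta\chi|\le CD^{-2}$. Choose a $C^2$ function $\varphi$ with values in $[0,1]$, equal to $1$ on $B(z,2D)$ and to $0$ outside $B(z,3D)$, such that
$$\Delta\varphi\ge-CD^{-2}\varphi .$$
For this, take a function of $r=|x-z|/D$ which is positive for $r<3$ and equals $(3-r)_+^3$ near $r=3$, where it is subharmonic. Let
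$$\lambda=D/\tau,\qquad \rho(x)=\big((D/10)^2+|x-z|^2\big)^{1/2},\qquad w=\chi e^{-\lambda\rho}.$$
The function $\rho$ is convex, $|\nabla\rho|\le1$, and $\rho\ge D$ on the support of $\nabla\chi$. Hence
$$\tfrac12\Delta w\le\tfrac12\lambda^2w+\eta\varphi,\qquad\text{where }\eta=C\tau^{-1}e^{-D^2/\tau}.$$

For $0<\eps\le1$, let $V=\mu(\varphi)+\eps$ and $G(\mu)=\mu(w)/V$. Let $m=f(z)-\mu(f)$ be the lag of the mean fitness, so that $|m|\le M$. The Lipschitz property gives
$$\Cov_\mu(f,w)\le(m+2sD)\mu(w),\qquad \Cov_\mu(f,\varphi)\ge(m-3sD)\mu(\varphi).$$
By the first part of Lemma \ref{ratio},
\begin{align*}
\L G&\le\frac1V\Big[\tfrac12\mu(\Delta w)+\Cov_\mu(f,w)\Big]-\frac GV\Big[\tfrac12\mu(\Delta\varphi)+\Cov_\mu(f,\varphi)\Big]\\
&\le AG+\eta+m\,\frac{\eps G}V
\ \le\ AG+\eta+M\frac{\eps\mu(\varphi)}{(\mu(\varphi)+\eps)^2},
\end{align*}
where $A=\lambda^2/2+5sD+CD^{-2}$. The last term is at most $M$, and it tends to $0$ with $\eps$ for every $\mu$, whether $\mu(\varphi)$ vanishes or not. Moreover $G(X_0)=0$ and $\mu(w)\le2G(\mu)$. Applying Gronwall's lemma to $\E G(X_t)$ and letting $\eps\to0$, we obtain
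$$\E X_t(w)\le2\eta\tau e^{A\tau}\le C\exp\Big(-\frac{D^2}{2\tau}+5sD\tau\Big).$$
Finally, $\rho\le D/4$ on $B(z,D/10)$, so that $w\ge e^{-D^2/(4\tau)}$ there.
\epf

The second lemma says that resampling destroys a small mass before it can move. We use test functions which blow up on a ball, as Iscoe \cite{Iscoe} did for super--Brownian motion. This is the only place where \eqref{H} enters.
\begin{lemma}\label{cutoff}
If $0<r\le1$ and $X_0(B(z,r))=0$, then for all $\tau>0$,
$$\P\big(\exists\, t\le\tau : X_t(B(z,r/2))>0\big)\le C\big(M+r^{-2}\big)^{1+1/\beta}\int_0^\tau\E X_t(B(z,r))\,dt .$$
\end{lemma}
\bpf
Choose a smooth function $\varrho$ with values in $[0,1]$, equal to $0$ on $B(z,r/2)$ and to $1$ outside $B(z,r)$, with $|\nabla\varrho|^2+|\Delta\varrho|\le Cr^{-2}$. Let $N=M+r^{-2}\ge1$ and $n=2/\beta$. For $0<\eps\le1$ and $A\ge2$, put
$$y=\frac1{\eps+\varrho}\ge\frac12,\qquad u=A\big(y^n-(1+\eps)^{-n}\big),\qquad G(\mu)=1-\frac1{1+\mu(u)} .$$
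Then $u\ge0$, and $u=0$ outside $B(z,r)$.

Suppose that $\mu(u)\le1$. We apply the second part of Lemma \ref{ratio} with $\varphi=1+u$ and $V=1+\mu(u)\in[1,2]$. At points where $u\ge2$, condition \eqref{H} gives
$$\int\frac{(\varphi-V)^2}{(1-p)V+p\varphi}\Lambda(dp)\ge\frac{u^2}4\int\frac{\Lambda(dp)}{2+pu}=\frac u4\,\gamma(2/u)\ge c_1u^{1+\beta},$$
with $c_1>0$. Consequently
\begin{equation}\label{KO}
\L G(\mu)\le V^{-2}\mu\Big(\tfrac12\Delta u+Mu-c_1u^{1+\beta}{\bf1}_{u\ge2}\Big).
\end{equation}
Differentiation shows that $\frac12\Delta u+Mu\le CANy^{n+2}$. Where $y^n\ge2$ we have $u\ge Ay^n/2\ge2$, and so $u^{1+\beta}\ge(A/2)^{1+\beta}y^{n+2}$. We take $A=C'N^{1/\beta}$, with $C'$ so large that the integrand in \eqref{KO} is nonpositive on $\{y^n\ge2\}$. On $\{y^n<2\}$ the integrand is at most $CAN$, and it vanishes outside $B(z,r)$. Thus
$$\L G(\mu)\le CN^{1+1/\beta}\mu(B(z,r))\qquad\text{whenever }\mu(u)\le1 .$$
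Let $S_\eps=\inf\{t : X_t(u)\ge1\}$. Since $G(X_0)=0$,
$$\tfrac12\P(S_\eps\le\tau)\le\E G(X_{\tau\wedge S_\eps})\le CN^{1+1/\beta}\int_0^\tau\E X_t(B(z,r))\,dt .$$
As $\eps\to0$, $u\to\infty$ uniformly on $B(z,r/2)$. So on the event in the statement, $S_\eps\le\tau$ for all small $\eps$. We conclude by Fatou's lemma.
\epf

\noindent{\sc Proof of Proposition \ref{step}} :
Cover the shell $\{a+3D\le|x|\le a+4D\}$ by at most $C((a+4)/D)^d$ balls $B(z,D/20)$ with centres in the shell. For each centre, $X_0(B(z,2D))=0$. Let $S$ be the first time when $X$ charges the shell. By Lemma \ref{cutoff} with $r=D/10$ and by Lemma \ref{moment}, $\P(S<\tau)$ satisfies the stated bound. Now apply Lemma \ref{zero} to a function $\chi$ equal to $0$ on $B_{a+3D}$ and to $1$ outside $B_{a+4D}$. It shows that $\sigma_{a+4D}\ge S$ a.s.
\epf

\subsection{Construction of the process with unbounded fitness}\label{constr}
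Let $f$ be locally Lipschitz, and let $X_0$ be a given measure with compact support. Let $f_R=f\circ\pi_R$, where $\pi_R$ is the projection onto $B_R$. This function is $s(R)$--Lipschitz, and its oscillation is at most $2Rs(R)$. We denote by $\P^R$ the law of the solution with fitness $f_R$.

Take $0<r<R<R'$ with $X_0(B_r)=1$. Under $\P^{R'}$ we have $\sigma_r<\sigma_R$ a.s. on $\{\sigma_r<\infty\}$. Indeed $X_{\sigma_r}(B_r)=1$ by Lemma \ref{zero}, and we can apply Proposition \ref{step} from time $\sigma_r$, with $4D\le R-r$ and $\tau\to0$. Now stop the process at $\sigma_R$, and continue it with fitness $f_R$. Since $f_R=f_{R'}$ on $B_R$, the result is a solution with fitness $f_R$, so its law is $\P^R$. It follows that $(\sigma_r,X_{\cdot\wedge\sigma_r})$ has the same law under $\P^R$ and under $\P^{R'}$.

Kolmogorov's extension theorem then yields a process $(X_t)_{0\le t<\zeta}$, with lifetime
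$$\zeta=\lim_{r\to\infty}\sigma_r ,$$
which has the law $\P^R$ up to time $\sigma_r$ whenever $r<R$. We call it \emph{the $\Lambda$--Fleming--Viot process with fitness $f$}. If $\zeta=\infty$ a.s., it is a solution.

\begin{remark}\label{uniq}
There is at most one law for a solution started from $X_0$ whose support stays bounded on bounded time intervals. Indeed, the same stopping and continuation shows that the law of such a solution on $[0,t]$ is within $\P(\sigma_R\le t)$ of $\P^R$ in total variation, and this probability tends to $0$.
\end{remark}

\section{Upper and lower bounds on the speed}
\subsection{Crossing an annulus takes time}
Let $X$ be the process of subsection \ref{constr}. No symmetry of $f$ is assumed here.
\begin{proposition}\label{slow}
Let $0<\eta\le1$. There are $c>0$ and $R_0$, depending on $d$, $\Lambda$ and $\eta$, with the following property. If $R\ge R_0$, $X_0(B_{R/2})=1$ and $s=s(2R)\vee R^\eta$, then
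$$\P\Big(\sigma_R<\sigma_{R/2}+\frac{cR}{(s\log s)^{1/3}}\Big)\le\frac1R .$$
\end{proposition}
\bpf
We may work under $\P^{2R}$, with $M=4Rs$. For a constant $K\ge1$, let
$$D=Ks^{-1/3}(\log s)^{2/3},\qquad \tau=s^{-2/3}(\log s)^{1/3},\qquad n=\lfloor R/(8D)\rfloor .$$
Then $D^2/\tau=K^2\log s$ and $sD\tau=K\log s$. For $R$ large, depending on $K$ and $\eta$, we have $\tau\le D^2\le1$. Let $a_j=R/2+4Dj$, so that $a_n\le R$. By Lemma \ref{zero} and the strong Markov property, we can apply Proposition \ref{step} from each time $\sigma_{a_j}$, $j<n$. This gives
$$\P(\sigma_R<\sigma_{R/2}+n\tau)\le Cn\Big(\frac{R+4}D\Big)^d\big(4Rs+D^{-2}\big)^{1+1/\beta}s^{-K^2/4+5K}.$$
Since $R\le s^{1/\eta}$ and $1/D\le s$, all factors but the last are bounded by a power of $s$ which does not depend on $K$. We fix $K$ so large that the right hand side is at most $1/R$. It remains to note that $n\tau\ge R\tau/(16D)=R/(16K(s\log s)^{1/3})$.
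\epf

\subsection{Climbing a convex landscape}
In this subsection $f(x)=F(|x|)$, where $F$ is convex and nondecreasing on $[0,\infty)$ and $s(r)\to\infty$. We identify a function $\varphi$ on $[0,\infty)$ with $\varphi(|x|)$. If $\varphi$ and $\psi$ are nondecreasing, then
\begin{equation}\label{cheb}
\Cov_\mu(\psi,\varphi)\ge0,\qquad\text{and}\qquad\Delta\varphi\ge\varphi''\ \text{ when }\varphi\in C^2(\R^d).
\end{equation}
We measure the position of the population by a quantile,
$$a(\mu)=\sup\{r\ge0 : \mu(|x|\ge r)\ge1/500\},\qquad T_R=\inf\{t\ge0 : a(X_t)\ge R\}.$$
Note that $\mu(|x|>a(\mu))\le1/500\le\mu(|x|\ge a(\mu))$, and that the sets $\{\mu : a(\mu)\ge r\}$ are closed.

\begin{proposition}\label{fast}
There are constants $r_1$ and $C_F$, depending on $d$, $\Lambda$ and $F$, such that for $R\ge r_1$, every solution with fitness $f$ or $f_{R+1}$, with any initial law, satisfies
$$\E T_R\le C_F\,I(R).$$
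\end{proposition}
We write $\tilde f$ for the fitness of the solution. It is a nondecreasing function of $|x|$, equal to $f$ on $B_{R+1}$. Fix a smooth function $h_0$ with $0\le h_0'\le1$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[2,\infty)$. To a radius $a\ge1$ we associate
\begin{equation}\label{param}
s=s(a),\quad \theta=\frac{\log s}{20},\quad \ell=s^{-1/3}\theta^{2/3},\quad \tau=60\,s^{-2/3}\theta^{1/3},\quad h(r)=h_0\Big(\frac{r-a}\ell\Big).
\end{equation}
Then $s\ell\tau=60\theta$, $\tau/\ell^2=60/\theta$ and $\ell/v(a)\ge\tau/200$. We first show that selection moves the population by a distance of order $\ell$ in time $\tau$.

\begin{lemma}\label{block}
If $r_1$ is large enough, $X_0$ is deterministic and $a=a(X_0)\in[r_1,R]$, then
$$\E\int_0^\tau\Cov_{X_t}(\tilde f,h)\,dt\ge\frac15 .$$
\end{lemma}
\bpf
Taking $r_1$ large makes $s$ and $\theta$ large. In particular we may assume that $s>e$, $2\ell\le1$ and $\tau\le1$. By convexity, the slope of $F$ is at least $s$ on $[a,a+1]$. Hence $\tilde f-s\ell h$ is nondecreasing.

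Let $g$ be a smooth nondecreasing function which is eventually constant, with $g(r)=r$ for $r\le a+2\ell$, $g\le a+3\ell$ and $|g''|\le C/\ell$. Let
$$\lambda=\sqrt{2s\ell},\qquad \varphi(r)=\frac{\cosh(\lambda g(r))}{\cosh(\lambda(a+3\ell))}\le1,\qquad Y_t=X_t(\varphi).$$
Since $\lambda\ell=\sqrt2\,\theta$, we have $\varphi(a)\ge e^{-3\lambda\ell}\ge e^{-5\theta}$, and therefore $Y_0\ge e^{-5\theta}/500$. By \eqref{cheb},
$$\tfrac12\Delta\varphi\ge s\ell\big(g'^2-C/\theta\big)\varphi,\qquad \Cov_\mu(\tilde f,\varphi)\ge s\ell\,\Cov_\mu(h,\varphi).$$
Moreover $g'^2+h\ge1$ everywhere. So the drift of $Y$ in \eqref{lin} is at least
$$s\ell\big(1-X_t(h)-C/\theta\big)Y_t .$$
Let $S=\inf\{t : X_t(h)\ge4/5\}$. For $\theta$ large, this drift is at least $s\ell Y_t/10$ before time $S$.

By Doob's inequality, for $r_1$ large,
$$\P\Big(\sup_{t\le\tau}|M_t(\varphi)|>Y_0/2\Big)\le\frac{4\Lambda_0\tau}{Y_0^2}\le Cs^{-1/6}\theta^{1/3}\le\frac1{10}.$$
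Suppose that this event does not occur and that $S>\tau$. Then $Y_t\ge Y_0/2+\frac{s\ell}{10}\int_0^tY_udu$ for $t\le\tau$. This implies $Y_\tau\ge Y_0e^{6\theta}/2\ge e^\theta/1000>1$, which is impossible. Hence $\P(S\le\tau)\ge9/10$, and
$$\E X_{S\wedge\tau}(h)-X_0(h)\ge\frac45\cdot\frac9{10}-\frac1{500}\ge\frac12 .$$
In \eqref{lin} for $h$, the term with $\Delta h$ contributes at most $C\tau/\ell^2\le C/\theta$. The rest comes from $\Cov(\tilde f,h)$, which is nonnegative at all times. This proves the lemma.
\epf

\noindent{\sc Proof of Proposition \ref{fast}} :

\textsc{Step 1} : We build a test function whose slope is at least of order $1/v$. The function $q=1/v$ is nonincreasing and tends to $0$. Let
$$Q(r)=6\int_0^1u(1-u)q(ru)\,du=\frac6{r^2}\int_0^ru\Big(1-\frac ur\Big)q(u)\,du .$$
The first expression shows that $Q\ge q$, that $Q$ decreases to $0$, and that $\int_0^RQ\le3I(R)$. The second one shows that $Q$ is $C^1$ on $(0,\infty)$ and that $r^2Q(r)$ is nondecreasing, so that $Q'(r)\ge-2Q(r)/r$. We fix $r_1\ge1$ so large that Lemma \ref{block} holds and that
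$$b:=Q(r_1)/r_1\le10^{-5}.$$

Let $J:[0,\infty)\to[0,1]$ be $C^1$ and nondecreasing, with $J(u)=\sinh(3u)/20$ on $[0,1]$. Then $J(1)\ge1/2$, and $J'-2J\ge1/20$ on $[0,1]$. Let $\chi$ be $C^1$ with $-1\le\chi'\le0$, equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$. Define
$$\Phi(r)=\int_0^rQ(u+r_1)\,J(u/r_1)\,\chi(u/R)\,du .$$
This is a nondecreasing function, and it belongs to $C^2_b(\R^d)$ because $\Phi'(0)=0$. The properties of $Q$ and the concavity of $I$ give
\begin{gather}
0\le\Phi\le3I(4R)\le12\,I(R),\label{P1}\\
\Phi''\ge-3b\ \text{ everywhere},\qquad \Phi''\ge\frac{Q(2r_1)}{20\,r_1}\ge\frac b{80}\ \text{ on }[0,r_1],\label{P2}\\
\Phi'\ge\frac{Q(3a)}2\ge\frac1{18\,v(a)}\ \text{ on }[a,a+1],\qquad\text{for } r_1\le a\le R.\label{P3}
\end{gather}

\textsc{Step 2} : We bound from below the drift of $X_t(\Phi)$, which is $\mathcal D(X_t)$ with
$$\mathcal D(\mu)=\tfrac12\mu(\Delta\Phi)+\Cov_\mu(\tilde f,\Phi).$$
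If $a(\mu)<r_1$, then by \eqref{cheb} and \eqref{P2},
\begin{equation}\label{inner}
\mathcal D(\mu)\ge\frac b2\Big(\frac{499}{500}\cdot\frac1{80}-\frac3{500}\Big)\ge\frac b{400}.
\end{equation}
Suppose now that $X_0$ is deterministic with $a=a(X_0)\in[r_1,R]$, and use the notation \eqref{param}. By \eqref{P3}, the function $\Phi-\ell h/(18v(a))$ is nondecreasing. So \eqref{cheb}, \eqref{P2} and Lemma \ref{block} give
\begin{equation}\label{outer}
\E\int_0^\tau\mathcal D(X_t)\,dt\ge\frac{\ell}{90\,v(a)}-\frac{3b\tau}2\ge\Big(\frac1{18000}-\frac{3b}2\Big)\tau\ge\frac{b\tau}{400}.
\end{equation}

\textsc{Step 3} : Let $V_0=0$ and $U_j=\inf\{t\ge V_j : a(X_t)\ge r_1\}$. If $U_j=\infty$ or $a(X_{U_j})\ge R$, we stop and put $T=U_j$. Otherwise we let $V_{j+1}=U_j+\tau_j$, where $\tau_j$ is associated with $a(X_{U_j})$ by \eqref{param}, and we call $[U_j,V_{j+1})$ a block. The lengths of the blocks lie between a positive constant, depending on $R$, and $1$. If we never stop, we put $T=\infty$. In all cases $T\ge T_R$.

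For $t>0$, let $T^t$ be the end of the block containing $t$ if there is one, and $T\wedge t$ otherwise. This is a bounded stopping time, and $T^t\ge T\wedge t$. The interval $[0,T^t)$ consists of the blocks which start by time $t$, and of times at which $a(X_u)<r_1$. At the latter times we use \eqref{inner}. Conditionally upon the past at time $U_j$, the shifted process is again a solution, so on each block we can use \eqref{outer}. Together with \eqref{lin} and \eqref{P1}, this yields
$$\frac b{400}\,\E T^t\le\E\int_0^{T^t}\mathcal D(X_u)\,du\le12\,I(R).$$
We conclude by letting $t\to\infty$.
\epf

\section{Explosion and non--explosion}
\subsection{The integral test}
Recall the definition \eqref{I} of $I$. Our main result is
\begin{theorem}\label{main}
Assume \eqref{H}. Let $f$ be locally Lipschitz, and let $X$ be the $\Lambda$--Fleming--Viot process with fitness $f$, started from a measure with compact support.
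\begin{enumerate}
\item If $I(\infty)=\infty$, then $\zeta=\infty$ a.s. The process $X$ is a solution, and it is the only one in law whose support stays bounded on bounded time intervals.
\item If $I(\infty)<\infty$ and $f(x)=F(|x|)$ with $F$ convex and nondecreasing, then $\E\zeta$ is bounded by a constant which does not depend on $X_0$. Moreover there is no solution with fitness $f$ on $[0,\infty)$, whatever the initial law, even among processes with unbounded support.
\end{enumerate}
\end{theorem}
\bpf
\textsc{Case 1} : $I(\infty)=\infty$. Let $s_j=s(2^{j+1})\vee2^j$. By Proposition \ref{slow} with $\eta=1$ and the Borel--Cantelli lemma, a.s. for all large $j$,
\begin{equation}\label{dyadic}
\sigma_{2^j}\ge\sigma_{2^{j-1}}+c\,2^j(s_j\log s_j)^{-1/3}.
\end{equation}
If $s_j=2^j$ for infinitely many $j$, the last term tends to infinity along a subsequence. Otherwise, for large $j$ it equals
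$$\frac{c\,2^j}{v(2^{j+1})}\ge\frac c2\big(I(2^{j+2})-I(2^{j+1})\big).$$
In both cases the sum over $j$ diverges, so $\zeta=\infty$ a.s. Uniqueness is Remark \ref{uniq}.

\textsc{Case 2} : $I(\infty)<\infty$. Then $s(r)\to\infty$, and Proposition \ref{fast} applies. For $r<R$ we have $\sigma_r\le T_R$ under $\P^{R+1}$. Hence $\E\sigma_r\le C_FI(\infty)$ for all $r$, and so $\E\zeta\le C_FI(\infty)$.

Suppose now that $X$ is any solution with fitness $f$ on $[0,\infty)$. By Proposition \ref{fast}, $T_\infty=\lim_RT_R$ is a.s. finite. The path being c\`adl\`ag, the family $\{X_t : t\le T_\infty\}$ is relatively compact, hence tight. This contradicts the fact that $X_{T_R}(|x|\ge R)\ge1/500$ for all $R$.
\epf

The two bounds of section 3 also give the order of the growth when there is no explosion. We write $\asymp$ when the ratio of the two sides stays between two positive constants as $R\to\infty$.
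\begin{corollary}\label{growth}
Assume \eqref{H}, and let $X_0$ have compact support. Let $f(x)=F(|x|)$ with $F$ convex and nondecreasing. Suppose that $I(\infty)=\infty$, and that $s(r)\ge r^\eta$ for some $\eta>0$ and all large $r$. Then $\E\sigma_R\asymp I(R)$.
\end{corollary}
\bpf
Proposition \ref{fast} gives $\E\sigma_R\le C_FI(R+1)$ for large $R$. We may assume $\eta\le1$. Proposition \ref{slow} then gives \eqref{dyadic} with $s_j=s(2^{j+1})$. Summing over $j$, we find that $\liminf_R\sigma_R/I(R)\ge c/2$ a.s., and Fatou's lemma gives the lower bound.
\epf

For $f(x)=|x|^k$ we have $v(R)\asymp R^{(k-1)/3}(\log R)^{1/3}$ when $k>1$. So the process explodes iff $k>4$, and
$$\E\sigma_R\asymp\frac{R^{(4-k)/3}}{(\log R)^{1/3}}\quad\text{if }1<k<4,\qquad \E\sigma_R\asymp(\log R)^{2/3}\quad\text{if }k=4 .$$
For $f(x)=|x|^4\log^\kappa(e+|x|)$ with $\kappa\ge0$, we have $v(R)\asymp R(\log R)^{(\kappa+1)/3}$, and the process explodes iff $\kappa>2$.

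\subsection{Weak resampling, the Bolthausen--Sznitman coalescent}
Condition \eqref{H} is unchanged when $\Lambda$ is multiplied by a positive constant, so the intensity of the noise plays no role in Theorem \ref{main}. The behaviour of $\Lambda$ near $0$ does. In this subsection we replace \eqref{H} by the assumption that for some $K>0$,
\begin{equation}\label{weak}
\gamma(x)\le K\big(1+\log(1/x)\big),\qquad0<x\le1 .
\end{equation}
This holds for the Bolthausen--Sznitman coalescent, where $\Lambda(dp)=dp$, and whenever $\int p^{-1}\Lambda(dp)<\infty$.
\begin{theorem}\label{BS}
Assume \eqref{weak}. If $f$ is continuous and $f(x)/|x|^2\to\infty$ as $|x|\to\infty$, then there is no solution with fitness $f$, whatever the initial law.
\end{theorem}
\bpf
We may assume that $f\ge0$. Suppose that $X$ is a solution. Fix $T>0$, and take smooth compactly supported functions $0\le g_n\uparrow f$. With $W$ a standard Brownian motion in $\R^d$, let
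$$A=e^{-K(T-t)}\int_0^{T-t}g_n(x+W_u)\,du,\qquad \varphi_t(x)=\E e^{A}\ge1 .$$
This is a smooth function with bounded derivatives on $[0,T]\times\R^d$, and $\varphi_T=1$. By the Feynman--Kac formula and Jensen's inequality,
$$\partial_t\varphi+\tfrac12\Delta\varphi+f\varphi\ge K\,\E[Ae^A]\ge K\varphi\log\varphi .$$

Let $V=\mu(\varphi_t)\ge1$ and $G_t(\mu)=1/V$. For $p>1/2$ we simply use $R_pG_t\le4$. For $p\le1/2$ we use the second part of Lemma \ref{ratio}, with $y=\varphi_t(x)-V$. If $y\le0$, then $y^2/(V+py)\le2V$. If $y>0$, then
$$\int\frac{y^2}{V+py}\,\Lambda(dp)=y\,\gamma(V/y)\le\varphi\,\gamma(1/\varphi)\le K\varphi(1+\log\varphi).$$
The terms with $\varphi\log\varphi$ cancel, and we obtain
$$(\partial_t+\L)G_t(\mu)\le\big(\mu(f)+K+2\Lambda_0\big)G_t(\mu)+4\Lambda_0 .$$
Let $Y_t=\exp\big(-\int_0^t(X_u(f)+K+2\Lambda_0)du\big)$. Then $Y_tG_t(X_t)-4\Lambda_0\int_0^tY_udu$ is a bounded local supermartingale on $[0,T]$. Since $G_T=1$,
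$$\E Y_T\le\E\frac1{X_0(\varphi_0)}+4\Lambda_0\int_0^T\E Y_t\,dt .$$

For $x$ and $T$ fixed and $L$ large, the probability that $|x+W_u|\ge L$ for all $u\in[T/2,T]$ is at least $e^{-2L^2/T}$. Since $f$ is superquadratic, it follows that $\varphi_0(x)\uparrow\infty$ as $n\to\infty$, for each $x$. So $\E Y_T\le4\Lambda_0\int_0^T\E Y_tdt$ for all $T>0$, and $\E Y_T=0$ by Gronwall's lemma. This means that $\int_0^TX_u(f)du=\infty$ a.s., which contradicts the definition of a solution.
\epf

The Beta$(2-\alpha,\alpha)$ law satisfies \eqref{H} with $\beta=\alpha-1$ if $1<\alpha<2$, and it satisfies \eqref{weak} if $0<\alpha\le1$. Its coalescent comes down from infinity iff $\alpha>1$, see \cite{Sch}. Theorems \ref{main} and \ref{BS} therefore give
\begin{corollary}
Let $\Lambda$ be the Beta$(2-\alpha,\alpha)$ law, let $f(x)=|x|^k$ with $k>2$, and let $X_0$ have compact support. A solution exists iff the coalescent comes down from infinity and $k\le4$.
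\end{corollary}
We do not treat the measures $\Lambda$ which satisfy neither \eqref{H} nor \eqref{weak}.

\section{The Kingman case}
We end with the case $\Lambda=\delta_0$, where selection is a change of measure. Let $X_0$ have compact support, and let $\P^0$ be the law of the solution with fitness $0$. Under $\P^0$, the martingales $M(\varphi)$ of \eqref{lin} are continuous, and their definition extends to bounded measurable $\varphi$. Dawson's Girsanov formula \cite{Dawson,EK93} states that for bounded $f$, the law of the solution with fitness $f$ on $[0,t]$ has the density
$$Z_t=\exp\big(M_t(f)-\tfrac12A_t\big),\qquad A_t=\int_0^t\Var_{X_u}(f)\,du,$$
with respect to $\P^0$. By Theorem \ref{main}, $\sigma_r\to\infty$ under $\P^0$. So for a locally Lipschitz $f$, the same formula defines a positive local martingale $Z$, and we can decide when it is a martingale.

\begin{proposition}
Let $\Lambda=\delta_0$ and $f(x)=F(|x|)$, with $F$ convex and nondecreasing.
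\begin{enumerate}
\item $Z$ is a martingale under $\P^0$ iff $I(\infty)=\infty$.
\item If $I(\infty)<\infty$ and $f\in C^2(\R^d)$, then the process with fitness $f$ satisfies $X_t(f)\to\infty$ a.s. as $t\uparrow\zeta$.
\end{enumerate}
\end{proposition}
\bpf
Write $\P$ for the law of the process with fitness $f$. Dawson's formula for $f_{r+1}$ gives $\E^0[Z_t;\sigma_r>t]=\P(\sigma_r>t)$. Letting $r\to\infty$, we get $\E^0Z_t=\P(\zeta>t)$. The first claim now follows from Theorem \ref{main}.

Let $L>0$. Stopped when $A$ exceeds $L$, the process $Z$ has second moment at most $e^L$ under $\P^0$. By the Cauchy--Schwarz inequality,
$$\P(\sigma_r\le t,\ A_{\sigma_r}\le L)=\E^0\big[Z_{\sigma_r};\ \sigma_r\le t,\ A_{\sigma_r}\le L\big]\le e^{L/2}\,\P^0(\sigma_r\le t)^{1/2},$$
which tends to $0$ as $r\to\infty$. If $I(\infty)<\infty$, then $\zeta<\infty$ a.s., and so $A_t\to\infty$ as $t\uparrow\zeta$, $\P$--a.s. Since $f$ is convex, $\Delta f\ge0$. Then \eqref{lin}, localized by the times $\sigma_r$, gives
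$$X_t(f)\ge X_0(f)+A_t+M_t(f),\qquad t<\zeta,$$
where $M(f)$ is a continuous local martingale under $\P$ with bracket $A$. As $M_t(f)/A_t\to0$ a.s., the second claim follows.
\epf

\begin{thebibliography}{99}
\bibitem{AC14} M. Alfaro and R. Carles, Explicit solutions for replicator--mutator equations: extinction versus acceleration, {\it SIAM J. Appl. Math.} {\bf74}, 1919--1934, 2014.
\bibitem{AC17} M. Alfaro and R. Carles, Replicator--mutator equations with quadratic fitness, {\it Proc. Amer. Math. Soc.} {\bf145}, 5315--5327, 2017.
\bibitem{BP} B. Bah and E. Pardoux, The $\Lambda$--lookdown model with selection, {\it Stochastic Process. Appl.} {\bf125}, 1089--1126, 2015.
\bibitem{BLG} J. Bertoin and J.-F. Le Gall, Stochastic flows associated to coalescent processes, {\it Probab. Theory Related Fields} {\bf126}, 261--288, 2003.
\bibitem{BD} E. Brunet and B. Derrida, Shift in the velocity of a front due to a cutoff, {\it Phys. Rev. E} {\bf56}, 2597--2604, 1997.
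\bibitem{CKL} E. Cohen, D. A. Kessler and H. Levine, Front propagation up a reaction rate gradient, {\it Phys. Rev. E} {\bf72}, 066126, 2005.
\bibitem{Dawson} D. A. Dawson, Geostochastic calculus, {\it Canad. J. Statist.} {\bf6}, 143--168, 1978.
\bibitem{DH} D. A. Dawson and K. J. Hochberg, Wandering random measures in the Fleming--Viot model, {\it Ann. Probab.} {\bf10}, 554--580, 1982.
\bibitem{DK} P. Donnelly and T. G. Kurtz, Particle representations for measure--valued population models, {\it Ann. Probab.} {\bf27}, 166--205, 1999.
\bibitem{EK86} S. N. Ethier and T. G. Kurtz, {\it Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{EK93} S. N. Ethier and T. G. Kurtz, Fleming--Viot processes in population genetics, {\it SIAM J. Control Optim.} {\bf31}, 345--386, 1993.
\bibitem{ES} S. N. Ethier and T. Shiga, A Fleming--Viot process with unbounded selection, {\it J. Math. Kyoto Univ.} {\bf40}, 337--361, 2000.
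\bibitem{FV} W. H. Fleming and M. Viot, Some measure--valued Markov processes in population genetics theory, {\it Indiana Univ. Math. J.} {\bf28}, 817--843, 1979.
\bibitem{Hal} O. Hallatschek, The noisy edge of traveling waves, {\it Proc. Natl. Acad. Sci. USA} {\bf108}, 1783--1787, 2011.
\bibitem{Iscoe} I. Iscoe, On the supports of measure--valued critical branching Brownian motion, {\it Ann. Probab.} {\bf16}, 200--221, 1988.
\bibitem{LZ} H. Liu and X. Zhou, The compact support property for the $\Lambda$--Fleming--Viot process with underlying Brownian motion, {\it Electron. J. Probab.} {\bf17}, no. 73, 2012.
\bibitem{MMQ} C. Mueller, L. Mytnik and J. Quastel, Effect of noise on front propagation in reaction--diffusion equations of KPP type, {\it Invent. Math.} {\bf184}, 405--453, 2011.
\bibitem{ORS} L. Overbeck, M. R\"ockner and B. Schmuland, An analytic approach to Fleming--Viot processes with interactive selection, {\it Ann. Probab.} {\bf23}, 1--36, 1995.
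\bibitem{Pitman} J. Pitman, Coalescents with multiple collisions, {\it Ann. Probab.} {\bf27}, 1870--1902, 1999.
\bibitem{RS} M. I. Roberts and J. Schweinsberg, A Gaussian particle distribution for branching Brownian motion with an inhomogeneous branching rate, {\it Electron. J. Probab.} {\bf26}, 2021.
\bibitem{Sagitov} S. Sagitov, The general coalescent with asynchronous mergers of ancestral lines, {\it J. Appl. Probab.} {\bf36}, 1116--1125, 1999.
\bibitem{Sch} J. Schweinsberg, A necessary and sufficient condition for the $\Lambda$--coalescent to come down from infinity, {\it Electron. Comm. Probab.} {\bf5}, 1--11, 2000.
\bibitem{TLK} L. S. Tsimring, H. Levine and D. A. Kessler, RNA virus evolution via a fitness--space model, {\it Phys. Rev. Lett.} {\bf76}, 4440--4443, 1996.
\end{thebibliography}
\end{document}
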